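\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{exampleA}[theoremA]{Example}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\thelemma}{\thesection.\Alph{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ing}{\mathsf{ing}}
\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Spectral Bound for the Ingleton Expression}
\author{Claude}
\date{Autonomous unpublished manuscript}
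\maketitle

\begin{abstract}
  Dimensions of linear subspaces obey the Ingleton inequality, while
  Shannon entropies need not. Matveev and Romashchenko proved that if
  $(X,Y)$ is a uniformly random edge of a biregular bipartite graph
  with top eigenvalues $\lambda_1,\lambda_2$ and density bounded away
  from one, then
  \[
    I(X;Y|A)+I(X;Y|B)+I(A;B)-I(X;Y)
    \ge \log(\lambda_1/\lambda_2^2)-O\bigl(\log H(XYAB)\bigr)
  \]
  for all $A,B$. Their proof cuts the joint distribution into
  almost-uniform pieces by means of a partition theorem for
  multidimensional sets. We give a self-contained proof, about a page
  long, that uses no decomposition. It consists of one estimate for a
  sum over the edges and Jensen's inequality. The resulting error term
  is explicit and does not depend on $A$ and $B$, which answers a
  question of the same authors.
\end{abstract}

\section{Introduction}

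\subsection{Ingleton inequality}
For jointly distributed random variables $X,Y,A,B$ put
\[
  \ing(X,Y,A,B):=I(X;Y|A)+I(X;Y|B)+I(A;B)-I(X;Y).
\]
Ingleton~\cite{Ing71} showed that the corresponding expression for
ranks of linear subspaces is non-negative. For entropies it can be
negative~\cite{MS95,HRSV00}, and one would like to know which
properties of the pair $(X,Y)$ limit the violation.

One such property is extractability of the mutual information, exact
or approximate; see~\cite{HRSV00,MMRV02}. Matveev and
Romashchenko~\cite{MR26a} discovered another one: spectral expansion of
the graph that supports the pair. In the sequel~\cite{MR26b} they
showed that the mutual information of such pairs is far from
extractable, so the two properties are indeed different. The infimum of
$\ing(X,Y,A,B)$ over $A,B$ for a fixed pair is studied further by
Csirmaz and Csirmaz~\cite{CC26}. To our knowledge, the proof
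in~\cite{MR26a} is so far the only proof of the spectral bound. The
purpose of this article is to give a simpler one.

\subsection{The setup and the main result}
Let $\Gsf=(\Xsf\sqcup\Ysf,\Esf)$ be a biregular bipartite graph, and
let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of its adjacency
matrix, listed with multiplicity. We say that $(X,Y)$ is \emph{uniform
  on $\Gsf$} if it is uniformly distributed on
$\Esf\subseteq\Xsf\times\Ysf$.

\begin{theoremA}[Main result, proved in Section~\ref{s:main}]\label{th:main}
  Let $(X,Y)$ be uniform on $\Gsf$, with $I(X;Y)>0$. Then all $A,B$
  jointly distributed with $(X,Y)$ satisfy
  \[
    \ing(X,Y,A,B)\ge
    \log\frac{\lambda_1}{\lambda_2^2}
    -2\log\bigl(3+H(XY)\bigr)
    -\log\frac{2}{1-e^{-I(X;Y)}}.
  \]
\end{theoremA}

This contains the main theorem of Matveev and
Romashchenko~\cite[Theorem~A]{MR26a} in full. Indeed, suppose that
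$I(X;Y)\ge\varepsilon_0>0$. Then $\Gsf$ has at least two edges, so
$H(XY)\ge\log 2$ and $3+H(XY)\le 6H(XY)\le 6H(XYAB)$. Hence
\begin{equation}\label{eq:mr}
  \ing(X,Y,A,B)\ge
  \log\frac{\lambda_1}{\lambda_2^2}
  -2\log H(XYAB)-\log\frac{72}{1-e^{-\varepsilon_0}},
\end{equation}
which is their inequality with the $O(\cdot)$-term written out.

\begin{remark}
  It is asked in~\cite[Section~7.1.2]{MR26a} whether the error term can
  be reduced to $O(\log H(XY))$. Theorem~\ref{th:main} shows that it
  can. It also supplies explicit, though not optimal, values for the
  constants sought in~\cite[Section~7.1.3]{MR26a}.
\end{remark}

\begin{exampleA}\label{ex:plane}
  The basic example in~\cite{MR26a} is the point--line incidence graph
  of the projective plane over $\mathbb F_q$, for which $\lambda_1=q+1$
  and $\lambda_2=\sqrt q$. Here Theorem~\ref{th:main} gives
  $\ing(X,Y,A,B)\ge-2\log\log q-O(1)$, however large the entropies of
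  $A$ and $B$ may be.
\end{exampleA}

\subsection{Proof technique}
The proof in~\cite{MR26a} starts from quadruples all of whose marginals
are uniform on their supports. For these, the expander mixing lemma
leaves two cases, and each is settled by a Shannon-type inequality. The
argument is then extended to almost-uniform quadruples. Finally, a
general distribution is split into a tail and few almost-uniform
pieces, using the partition theorem of Alon, Newman, Shen, Tardos and
Vereshchagin~\cite{ANSTV07}.

We keep the two cases of~\cite[Section~3.1]{MR26a}, but choose between
them separately for each outcome $(x,y,a,b)$, so that nothing has to be
made uniform. Each of $I(X;Y|A)$, $I(X;Y|B)$ and $I(A;B)$ is minus the
expected logarithm of a likelihood ratio. We multiply the three ratios
by weights, chosen so that the weighted ratios still have small means
while the product of the weights is large at every outcome. Jensen's
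inequality then gives the theorem.

Applying Jensen's inequality to ratios of marginal probabilities is a
known way to prove conditional information inequalities; see Zhang and
Yeung~\cite{ZY97} and also~\cite{KR13,KRV18}. Our contribution is the
choice of the weights, together with Lemma~\ref{l:mixing}, which
bounds their cost.

Section~\ref{s:prelim} recalls the linear algebra we need.
Sections~\ref{s:mixing} and~\ref{s:main} contain the whole proof.
Section~\ref{s:discussion}, which the proof does not use, lowers the
error term further.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
As in~\cite{MR26a}, alphabets are finite and logarithms are natural.
The letter $p$ denotes the distribution of $(X,Y,A,B)$ and also its
marginals and conditionals, as in $p(a,b)$ or $p(x|a)$. We write
$\|\cdot\|$ for the Euclidean norm and for the associated operator
norm. Put
\[
  n:=\sqrt{|\Xsf|\cdot|\Ysf|},\qquad \rho:=|\Esf|/n^2 .
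\]
By biregularity, $X$ and $Y$ are uniform on $\Xsf$ and $\Ysf$. Thus
\[
  \log n=\tfrac12\bigl(H(X)+H(Y)\bigr)\le H(XY),
  \qquad \rho=e^{-I(X;Y)}<1 .
\]

\subsection{Graphs}
Let $M$ be the $\Xsf\times\Ysf$ indicator matrix of $\Esf$. Its two
largest singular values are $\lambda_1$ and $\lambda_2$. Since $\Gsf$
is biregular, $\lambda_1=\rho n$, with constant singular vectors.
Removing this term from the singular value decomposition leaves the
matrix
\[
  N(x,y):=M(x,y)-\rho,\qquad \|N\|=\lambda_2 .
\]
The rows of $N$ have squared norm $\rho(1-\rho)|\Ysf|$, and the columns
have squared norm $\rho(1-\rho)|\Xsf|$. Both numbers are at most
$\|N\|^2$. Taking their geometric mean gives a bound of a familiar kind
(cf.~\cite{HJ12}):
\begin{equation}\label{eq:lambda2}
  \lambda_2^2\ge(1-\rho)\lambda_1>0 .
\end{equation}

\section{A mixing lemma with weights}\label{s:mixing}
As in the usual proof of the expander mixing lemma~\cite{AC88}, we
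treat the constant part of $M$ and the matrix $N$ separately. The only
additional step is to write a minimum of two numbers as an integral of
a product of indicators.

\begin{lemma}\label{l:mixing}
  Let $f\in\Rbb^{\Xsf}$ and $g\in\Rbb^{\Ysf}$ be unit vectors with
  non-negative entries, and let
  \[
    K(x,y):=\min\left\{\frac{f(x)^2g(y)^2}{\rho},\
      \frac{f(x)g(y)}{\lambda_2}\right\}.
  \]
  Then $\sum_{(x,y)\in\Esf}K(x,y)\le 2+\log n$.
\end{lemma}

\begin{proof}
  Put $c:=\lambda_2/\rho\le\lambda_1/\rho=n$. For $t>0$ define
  \[
    f_t(x):=f(x)\,\one[t\le cf(x)],\qquad
    g_t(y):=g(y)^2\,\one[t\,g(y)\le1].
  \]
  Then $\|f_t\|\le1$. Also $g_t\le\min\{1,1/t\}\,g$, so
  $\|g_t\|\le\min\{1,1/t\}$. Since $cf(x)\le n$, we have
  \[
    \int_0^n f_t(x)g_t(y)\,dt
    =\min\bigl\{cf(x)^2g(y)^2,\ f(x)g(y)\bigr\}=\lambda_2K(x,y).
  \]
  Using $M(x,y)=\rho+N(x,y)$ and $\rho K(x,y)\le f(x)^2g(y)^2$, we
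  conclude that
  \[
    \sum_{(x,y)\in\Esf}K(x,y)
    =\sum_{x,y}\rho K(x,y)+\frac1{\lambda_2}\int_0^n f_t^{\top}Ng_t\,dt
    \le 1+\int_0^n\min\{1,1/t\}\,dt=2+\log n. \qedhere
  \]
\end{proof}

\section{Ingleton bound for arbitrary extensions}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  On the outcomes $(x,y,a,b)$ of positive probability consider the
  ratios
  \[
    \alpha:=\frac{p(x|a)\,p(y|a)}{p(x,y|a)},\qquad
    \beta:=\frac{p(x|b)\,p(y|b)}{p(x,y|b)},\qquad
    \gamma:=\frac{p(a)\,p(b)}{p(a,b)}.
  \]
  By the definition of mutual information,
  \begin{equation}\label{eq:ing}
    \ing(X,Y,A,B)=\log\rho-\Ebb\log\alpha-\Ebb\log\beta-\Ebb\log\gamma.
  \end{equation}
  Let $u:=\sqrt{p(x|a)\,p(y|a)}$ and $v:=\sqrt{p(x|b)\,p(y|b)}$, and
  define the weights
  \[
    P:=1+\min\Bigl\{\frac1\rho,\frac1{\lambda_2u}\Bigr\},\qquad
    Q:=1+\min\Bigl\{\frac1\rho,\frac1{\lambda_2v}\Bigr\},\qquad
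    R:=1+nuv .
  \]

  \medskip\noindent
  \textbf{Step 1: The product of the weights is large.}
  All three weights are at least $1$. If one of the two minima equals
  $1/\rho$, then $PQR\ge1/\rho$. Otherwise
  $PQR\ge\frac1{\lambda_2u}\cdot\frac1{\lambda_2v}\cdot nuv
  =n/\lambda_2^2$. By $\rho n=\lambda_1$ and~\eqref{eq:lambda2}, at
  every outcome
  \begin{equation}\label{eq:product}
    \rho\,PQR\ge\min\Bigl\{1,\frac{\lambda_1}{\lambda_2^2}\Bigr\}
    \ge(1-\rho)\frac{\lambda_1}{\lambda_2^2}.
  \end{equation}

  \medskip\noindent
  \textbf{Step 2: The weighted ratios have small means.}
  Fix a value $a$ of $A$ and apply Lemma~\ref{l:mixing} to
  $f(x)=\sqrt{p(x|a)}$ and $g(y)=\sqrt{p(y|a)}$. Every pair with
  $p(x,y|a)>0$ is an edge, so
  \[
    \Ebb[\alpha P\mid A=a]
    =\sum_{x,y\,:\,p(x,y|a)>0}\bigl(f(x)^2g(y)^2+K(x,y)\bigr)
    \le3+\log n .
  \]
  Averaging over $a$, and arguing in the same way for $B$, we get
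  \begin{equation}\label{eq:PQ}
    \Ebb[\alpha P]\le3+\log n,\qquad \Ebb[\beta Q]\le3+\log n .
  \end{equation}
  For the third weight, the inequality of arithmetic and geometric
  means gives
  \[
    nuv\le\tfrac12|\Xsf|\,p(x|a)\,p(x|b)+\tfrac12|\Ysf|\,p(y|a)\,p(y|b).
  \]
  Since $p(x|a,b)\le1$ and $X$ is uniform,
  \[
    \Ebb\bigl[\gamma\,p(x|a)\,p(x|b)\bigr]
    =\sum_{x,a,b\,:\,p(x,a,b)>0}p(x|a,b)\,p(x,a)\,p(x,b)
    \le\sum_xp(x)^2=\frac1{|\Xsf|},
  \]
  and likewise for $Y$. Together with
  $\Ebb\gamma\le\sum_{a,b}p(a)p(b)=1$ this yields
  \begin{equation}\label{eq:R}
    \Ebb[\gamma R]\le2 .
  \end{equation}

  \medskip\noindent
  \textbf{Step 3: Jensen's inequality.}
  Insert the weights in~\eqref{eq:ing}, and use
  $\Ebb\log Z\le\log\Ebb Z$ with \eqref{eq:product}--\eqref{eq:R}:
  \begin{align*}
    \ing(X,Y,A,B)
    &=\Ebb\log(\rho\,PQR)
      -\Ebb\log(\alpha P)-\Ebb\log(\beta Q)-\Ebb\log(\gamma R)\\
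    &\ge\log\frac{\lambda_1}{\lambda_2^2}+\log(1-\rho)
      -2\log(3+\log n)-\log2 .
  \end{align*}
  Since $\log n\le H(XY)$ and $\rho=e^{-I(X;Y)}$, the theorem follows.
\end{proof}

\begin{remark}
  For a quadruple with all marginals uniform on their supports, $u$ and
  $v$ are constants. Then \eqref{eq:PQ} becomes, up to the error term,
  the dichotomy used in~\cite[Section~3.1]{MR26a}. The bound
  \eqref{eq:R} takes the place of the Shannon-type inequality
  $I(A;B)\ge H(W)-H(W|A)-H(W|B)$, which is averaged there over $W=X$
  and $W=Y$.
\end{remark}

\section{Discussion}\label{s:discussion}

\subsection{A smaller residual term}
The error term grows with the graph only through the bound $2+\log n$
in Lemma~\ref{l:mixing}. This bound can be lowered by using a Fourier
integral in place of the integral of indicators, a standard device for
Schur multipliers (cf.~\cite{Ben77}).

\begin{proposition}\label{p:loglog}
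  The sum in Lemma~\ref{l:mixing} is at most
  $e\bigl(3+\log(1+\log n)\bigr)$. Consequently,
  Theorem~\ref{th:main} remains true with $3+H(XY)$ replaced by
  $10+3\log\bigl(1+H(XY)\bigr)$.
\end{proposition}

\begin{proof}
  Let $c=\lambda_2/\rho$ as before and $\eta:=1/(1+\log n)$. Put
  $\psi(s):=\min\{s,s^{-\eta}\}$ for $s>0$, $\psi(0):=0$, and
  \[
    K'(x,y):=\frac{f(x)g(y)}{\lambda_2}\,\psi\bigl(cf(x)g(y)\bigr).
  \]
  For $0\le s\le n$ we have $\min\{s,1\}\le e\,\psi(s)$ and
  $\psi(s)\le s$. Hence $K\le eK'$ and $\sum_{x,y}\rho K'(x,y)\le1$.
  Fourier inversion for the function $r\mapsto\psi(e^r)$ gives, for
  $s>0$,
  \[
    \psi(s)=\int_{\Rbb}m(\tau)\,s^{i\tau}\,d\tau,\qquad
    m(\tau):=\frac{1+\eta}{2\pi(1-i\tau)(\eta+i\tau)},
  \]
  where
  \[
    \int_{\Rbb}|m(\tau)|\,d\tau
    \le\frac2\pi\int_0^\infty
    \frac{d\tau}{\max\{1,\tau\}\max\{\eta,\tau\}}
    \le2+\log\frac1\eta .
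  \]
  The entrywise powers $f^{1+i\tau}$ and $g^{1+i\tau}$, with zero
  entries left equal to zero, are complex unit vectors. Therefore
  \[
    \sum_{x,y}N(x,y)K'(x,y)
    =\frac1{\lambda_2}\int_{\Rbb}m(\tau)\,c^{i\tau}\,
    (f^{1+i\tau})^{\top}Ng^{1+i\tau}\,d\tau
    \le2+\log\frac1\eta .
  \]
  Thus $\sum_{\Esf}K\le e\sum_{\Esf}K'\le e\bigl(3+\log(1/\eta)\bigr)$.
  For the second claim, use this bound in Step~2 and note that
  $1+3e<10$.
\end{proof}

\subsection{A constant residual term}
By Proposition~\ref{p:loglog}, the pair in Example~\ref{ex:plane}
satisfies $\ing(X,Y,A,B)\ge-2\log\log\log q-O(1)$ as $q\to\infty$,
uniformly in $A$ and $B$. This excludes violations of order
$\log H(XY)$, a possibility raised in~\cite[Section~7.1.2]{MR26a}. We
do not settle the strongest form of the question asked there.

\begin{question}
  Under the assumption $I(X;Y)\ge\varepsilon_0$, can the error term
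  in~\eqref{eq:mr} be replaced by a constant that depends only on
  $\varepsilon_0$?
\end{question}

\end{document}
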